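\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\DDD}{\mathcal D}
\newcommand{\PPP}{\mathcal P}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\din}{\partial_{\mathrm{in}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Tropical real Hurwitz numbers by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T90, Secondary 14N10}
\keywords{Real Hurwitz numbers, tropical covers, correspondence theorem}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Markwig and Rau that real Hurwitz numbers, for any target surface and any ramification, equal tropical real Hurwitz numbers. Both numbers are written as sums over the real covers of the cut-open target, and a double count shows that the sums agree term by term. The argument also gives the multiplicities for involutions which reverse edges of the tropical target.
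\end{abstract}

\maketitle

\section{Introduction}

\subsection{Result}
A real tropical curve $D$ describes how to glue a closed surface $\DDD$ with an orientation-reversing involution from a surface $S$ with boundary. Markwig and Rau proved that the real Hurwitz numbers of $\DDD$ are weighted counts of real tropical covers $\varphi$ of $D$ \cite[Theorem 4.1]{MR15}. We give a simpler proof of this correspondence theorem.

The original proof fixes $\varphi$ and describes the covers of $\DDD$ which tropicalize to it. We fix instead a real cover $Y$ of $S$, and compare the ways to \emph{glue} $Y$ to a cover of $\DDD$ with the ways to \emph{label} $Y$ by $\varphi$. Counting compatible pairs gives
\[
 |\Aut(\varphi)|\cdot\#\{\text{gluings of $Y$ of type }\varphi\}
 =\lambda(\varphi)\cdot\#\{\text{labellings of $Y$ by }\varphi\},
\]
where $\lambda(\varphi)$ is a product of edge factors. The theorem is a weighted sum of these identities.

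Both sets in this identity are ordinary finite sets, in which nothing is taken up to isomorphism. This removes most of the second and third step of the proof in \cite{MR15}. We do not need the two auxiliary classes of covers with points chosen on the cutting circles, nor the three comparisons of weighted counts which involve them. We also never compare the automorphism group of a glued cover with that of its tropicalization. That comparison is the delicate point of the original argument (see example \ref{ex-fixed}).

\subsection{Motivation and background}
The correspondence theorem underlies lower bounds and asymptotic results for real double Hurwitz numbers \cite{Rau19,Din20,DLLY26}. For arbitrary targets, we know of no proof other than the original one. The works below are cited for credit. Our proof uses only elementary facts on surfaces and covering spaces, and the orbit-stabilizer formula.

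\subsubsection{Tropical Hurwitz numbers}
For complex double Hurwitz numbers, the correspondence was found by Cavalieri, Johnson and Markwig \cite{CJM10}. Bertrand, Brugall\'e and Mikhalkin \cite{BBM11} treated general targets by gluing one circle at a time while following the automorphisms. Cavalieri, Markwig and Ranganathan \cite{CMR16} gave a proof through the moduli space of admissible covers. In the real case, Guay-Paquet, Markwig and Rau \cite{GMR16} handled double Hurwitz numbers with positive branch points using the symmetric group. We take the dual graph construction, and the reading of edge factors as numbers of ways to identify two circles, from \cite{BBM11,MR15}.

\subsubsection{Gluing formulas and symmetry factors}
Viewing a cover as a cover of the cut surface plus a gluing is standard in gauge theory with finite group \cite{FQ93}. A non-Archimedean version, in which lifts of a morphism are orbits of gluing data, is in \cite[Section 7]{ABBR15}. Cutting formulas for real Hurwitz numbers appear in \cite{AN06} and, with signs, in \cite{Gui23}. Our double count is modelled on the usual derivation of the symmetry factor of a Feynman graph from Wick's theorem; see e.g.\ \cite{HL18} for that theorem in the language of tropical covers. What we add is that this count can be made for each real cover of the cut surface separately, and that it then proves the whole theorem.

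\subsection{Organization of this paper}
Sections \ref{sec-real} and \ref{sec-trop} recall the classical and the tropical definitions. Section \ref{sec-corres} contains the theorem and its proof. Section \ref{sec-examples} illustrates the proof and shows why reversed edges need a factor of their own.

\section{Real covers and Hurwitz numbers}\label{sec-real}

The \emph{weighted number} of a class of objects is the sum of $1/|\Aut(Y)|$ over its isomorphism classes. Suppose that each object $Y$ has a finite set $X(Y)$ of decorations, which are transported by isomorphisms. Then
\begin{equation}\label{eq-orbit}
 \text{weighted number of pairs $(Y,x)$ with $x\in X(Y)$}\;=\;\sum_Y\frac{|X(Y)|}{|\Aut(Y)|}.
\end{equation}
Indeed, the classes of pairs with given $Y$ are the orbits $O$ of $\Aut(Y)$ on $X(Y)$, and by the orbit-stabilizer formula $O$ has weight $|O|/|\Aut(Y)|$.

All surfaces are compact and oriented, and all maps are continuous. Let $\Sigma$ be a surface with an orientation-reversing involution $\iota$. A \emph{real cover} of $\Sigma$ is a cover $f:Y\to\Sigma$ with an involution of $Y$, also called $\iota$, such that $f\iota=\iota f$. This involution automatically reverses the orientation of $Y$. Isomorphisms of real covers are homeomorphisms over $\Sigma$ which commute with $\iota$.

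\begin{definition}
Let $\DDD$ be a closed connected surface with an orientation-reversing involution $\iota$ and an invariant set $\PPP=\{p_1,\dots,p_n\}$. Fix $g\ge0$, $d\ge1$ and partitions $\mu=(\mu_1,\dots,\mu_n)$ of $d$. The \emph{real Hurwitz number} $H^\R_g((\DDD,\iota),\PPP,\mu)$ is the weighted number of connected real ramified covers of $\DDD$ of genus $g$ and degree $d$, with profile $\mu_i$ over $p_i$ and no other ramification.
\end{definition}

Remove from $\DDD$ an invariant union of disjoint open discs around the $p_i$, and call the result $\DDD^\circ$. An unramified cover of $\DDD^\circ$ extends over the discs by maps $z\mapsto z^\omega$, and isomorphisms and lifts of $\iota$ extend uniquely. So we may count unramified real covers of $\DDD^\circ$ instead, reading $\mu_i$ as the degrees of the circles over the $i$-th boundary circle. In the definitions and the proof below, all covers are unramified.

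On an invariant boundary circle, $\iota$ is a reflection. Let $B$ be such a circle in a real cover, of degree $\omega$ over its image. In suitable coordinates on the unit circle we have $f(z)=z^\omega$, the involution downstairs is complex conjugation, and $\iota(z)=\rho\bar z$ with $\rho^\omega=1$. The fixed points of $B$ are $\pm\sqrt\rho$. Hence:
\begin{equation}\label{eq-parity}
 \parbox{0.85\textwidth}{If $\omega$ is odd, $B$ has one fixed point over each fixed point of $f(B)$. If $\omega$ is even, the two fixed points of $B$ have the same image, which we call $F(B)$.}
\end{equation}

\begin{definition}\label{def-local}
Let $\Sigma$ be a connected surface with boundary. Fix a genus, a degree and a finite set of labels $h$, each with a boundary circle of $\Sigma$ and a weight $\omega(h)$. A \emph{marked cover} is a connected cover $Y$ of this genus and degree, with a bijection $h\mapsto Y_h$ onto its boundary circles, such that $Y_h$ covers the prescribed circle with degree $\omega(h)$. Isomorphisms preserve the labels. The weighted number of marked covers is the \emph{marked Hurwitz number}.

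Suppose that we are also given an orientation-reversing involution of $\Sigma$, an involution of the labels, and a point $F(h)$ for each fixed label of even weight. The \emph{refined real Hurwitz number} is the weighted number of marked real covers with $\iota(Y_h)=Y_{\iota h}$ for all $h$, and $F(Y_h)=F(h)$ for the fixed labels of even weight.
\end{definition}

\section{Real tropical curves and their covers}\label{sec-trop}

A \emph{tropical curve} $C$ is a finite connected graph with edge lengths. Its one-valent vertices are the \emph{leaves}, and the edges at leaves are the \emph{ends}, which have infinite length. All other vertices and edges are \emph{inner}. There is at least one inner vertex. Each inner vertex $v$ has a genus $g(v)\ge0$, and $\val(v)\ge3$ if $g(v)=0$. The genus of $C$ is $b_1(C)+\sum_v g(v)$. By a \emph{flag} we mean a half-edge at an inner vertex. Thus an end has one flag, and an inner edge has two flags $h$ and $h^*$.

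A \emph{prereal structure} is an automorphism $\iota$ of $C$ with $\iota^2=\mathrm{id}$. An edge $e$ is \emph{fixed} if $\iota$ fixes its flags, and \emph{reversed} if $\iota$ exchanges them. Otherwise $\iota e\ne e$, and $\{e,\iota e\}$ is a \emph{conjugate pair}.

\begin{definition}\label{def-realcurve}
A \emph{real tropical curve} is a prereal tropical curve $D$ with the following data.
\begin{enumerate}
\item[(a)] For each inner vertex $w$, a connected surface $S_w$ of genus $g(w)$, with boundary circles $S_k$ indexed by the flags $k$ at $w$. We call $S=\bigsqcup_w S_w$ the \emph{cut surface}, and write $\din S$ for the union of the circles which belong to inner edges.
\item[(b)] An orientation-reversing involution $\iota$ of $S$ with $\iota(S_w)=S_{\iota w}$ and $\iota(S_k)=S_{\iota k}$.
\item[(c)] An orientation-reversing involution $\gamma$ of $\din S$ with $\gamma(S_k)=S_{k^*}$ and $\gamma\iota=\iota\gamma$.
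\end{enumerate}
The \emph{associated surface} $(\DDD,\iota,\PPP)$ arises from $\DDD^\circ=S/\gamma$ by attaching a disc with a marked point to each boundary circle and extending $\iota$. Every edge $e$ of $D$ gives a circle $\DDD_e\subset\DDD^\circ$. If $e$ is fixed, $F_e$ denotes the set of the two fixed points on $\DDD_e$.
\end{definition}

\begin{definition}\label{def-tropcover}
A \emph{real tropical cover} of $D$ consists of a prereal tropical curve $C$ and the following data.
\begin{enumerate}
\item[(a)] A surjective map of graphs $\varphi:C\to D$ which commutes with $\iota$ and sends inner vertices to inner vertices, leaves to leaves and edges to edges.
\item[(b)] Positive integer \emph{weights} $\omega(e)$ on the edges and \emph{local degrees} $d_v$ on the inner vertices, invariant under $\iota$, such that for each $v$ and each flag $k$ at $\varphi(v)$
\begin{equation}\label{eq-harmonic}
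 \sum_{\substack{h\text{ at }v\\ \varphi(h)=k}}\omega(h)=d_v,\qquad
 2-2g(v)=d_v\bigl(2-2g(\varphi(v))\bigr)-\sum_{h\text{ at }v}(\omega(h)-1).
\end{equation}
\item[(c)] A point $F(e)\in F_{\varphi(e)}$ for each fixed edge $e$ of even weight, ends included.
\end{enumerate}
Flags inherit $\omega$ and $F$ from their edges. The length of $e$ is that of $\varphi(e)$ divided by $\omega(e)$, so lengths play no further role. Isomorphisms are graph isomorphisms over $D$ which preserve $\iota$, $g$, $\omega$, $d_v$ and $F$. The \emph{degree} is the sum of the $d_v$ over any inner vertex of $D$. The \emph{profile} over a leaf is the partition formed by the weights of the ends above it.
\end{definition}

For an inner vertex $v$ of $C$, apply definition \ref{def-local} to $\Sigma=S_{\varphi(v)}$, with genus $g(v)$, degree $d_v$ and the flags at $v$ as labels. This gives a marked Hurwitz number $H^\C(\varphi,v)$ and, if $\iota v=v$, a refined real Hurwitz number $H^\R(\varphi,v)$. We put
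\[
 H(\varphi)=\prod_{v=\iota v}H^\R(\varphi,v)\prod_{\{v,\iota v\},\ v\ne\iota v}H^\C(\varphi,v).
\]

\begin{definition}\label{def-mult}
For an inner edge $e$ of $C$ let
\[
 a(e)=\begin{cases}
 \omega(e)&\text{if }\iota e\ne e,\\
 1&\text{if $\iota e=e$ and $\omega(e)$ is odd},\\
 2&\text{if $\iota e=e$, $\omega(e)$ is even and $\iota$ has a fixed point on }\DDD_{\varphi(e)},\\
 0&\text{otherwise}.
 \end{cases}
\]
Let $\lambda(\varphi)$ be the product of the $a(e)$, with one factor for each $\iota$-orbit of inner edges. The \emph{multiplicity} of $\varphi$ is
\[
 m(\varphi)=\frac{\lambda(\varphi)\,H(\varphi)}{|\Aut(\varphi)|}.
\]
The \emph{tropical real Hurwitz number} $H^\trop_g(D,\mu)$ is the sum of $m(\varphi)$ over the finitely many isomorphism classes of real tropical covers of genus $g$, degree $d$ and profiles $\mu$.
\end{definition}

If $D$ has no reversed edges, then $\lambda(\varphi)=2^{|EE|}\prod\omega(e)$, where $EE$ is the set of fixed inner edges of even weight and the product runs over the conjugate pairs of inner edges. So $m(\varphi)$ is the multiplicity of \cite[Definition 3.7]{MR15}.

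\begin{remark}\label{rem-conventions}
We compare our conventions with those of \cite{MR15}.
\begin{enumerate}
\item[(a)] There, only part of the data of definition \ref{def-realcurve} is called the real structure, and the rest is chosen when $\DDD$ is built. We allow every such choice.
\item[(b)] There, $\varphi$ is a map of metric graphs, and \eqref{eq-harmonic} is required at all points other than leaves. This gives the same covers. Over an interior point of an edge, \eqref{eq-harmonic} yields $2-2g(v)=\val(v)\ge2$, so $v$ is not a vertex. Over an inner vertex $w$ it yields $\val(v)\ge\val(w)$, and $g(v)>0$ if $g(w)>0$, so $v$ is an inner vertex.
\item[(c)] Our products run over inner edges and inner vertices. One may include ends and leaves if a leaf is given the weighted number of covers of its disc. That number is $1/\omega$, $1$ or $1/2$, and it cancels the factor of the end.
\item[(d)] Reversed edges are tacitly excluded in \cite{MR15}, where the proof considers only fixed edges and conjugate pairs. Example \ref{ex-reversed} shows that the exclusion is necessary with the definitions given there.
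\end{enumerate}
\end{remark}

\section{The correspondence theorem}\label{sec-corres}

\begin{theorem}\label{thm-main}
Let $D$ be a real tropical curve with associated surface $(\DDD,\iota,\PPP)$. For every genus $g$, every degree $d$ and all partitions $\mu_i$ of $d$ assigned to the leaves of $D$,
\[
 H^\R_g((\DDD,\iota),\PPP,\mu)=H^\trop_g(D,\mu).
\]
\end{theorem}

\begin{proof}
Let $f:Y\to S$ run through the isomorphism classes of real covers of degree $d$ of the cut surface, with no condition on connectedness. There are finitely many, since the groups $\pi_1(S_w)$ are finitely generated. Let $\varphi:C\to D$ run through the classes counted by $H^\trop_g(D,\mu)$. We write both numbers as sums over $Y$ and compare the terms.

\smallskip
\emph{Step 1: Gluings.}
A \emph{gluing} of $Y$ is an involution $\sigma$ of $f^{-1}(\din S)$ with $f\sigma=\gamma f$ and $\sigma\iota=\iota\sigma$. It matches the $d$ sheets on the two sides of each cut, so $Y/\sigma$ is a real cover of $\DDD^\circ$. Pulling back along $S\to\DDD^\circ$ inverts this construction, both on covers and on isomorphisms. Thus a real cover of $\DDD^\circ$ of degree $d$ is the same as a pair $(Y,\sigma)$.

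The dual graph $\Trop(Y,\sigma)$ has the components of $Y$ as inner vertices and their boundary circles as flags. Two circles exchanged by $\sigma$ form an inner edge, and each remaining circle gives an end. The map to $D$, the involution, the genera, the local degrees, the weights and $F$ are read off from $Y$. The two circles of an inner edge give the same $\omega$ and $F$, because $\sigma$ lifts $\gamma$ and commutes with $\iota$. The equations \eqref{eq-harmonic} hold: they say that a component has the same degree over each boundary circle, and that this degree multiplies the Euler characteristic.

The surface $Y/\sigma$ is connected exactly when the graph is, and then $\Trop(Y,\sigma)$ is a real tropical cover with the same profiles. It also has the same genus, since $2-2g(Y/\sigma)=\sum_v(2-2g(v))-2\,\#\{\text{inner edges}\}$. Let $G_\varphi(Y)$ be the set of gluings with $\Trop(Y,\sigma)\cong\varphi$. Then \eqref{eq-orbit} gives
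\begin{equation}\label{eq-realside}
 H^\R_g((\DDD,\iota),\PPP,\mu)=\sum_\varphi\sum_Y\frac{|G_\varphi(Y)|}{|\Aut(Y)|}.
\end{equation}

\smallskip
\emph{Step 2: Labellings.}
A \emph{labelling} of $Y$ by $\varphi$ consists of a bijection $v\mapsto Y_v$ from the inner vertices of $C$ to the components of $Y$, and bijections $h\mapsto Y_h$ from the flags at each $v$ to the boundary circles of $Y_v$. They must respect the maps to $D$, the involutions, the genera, the local degrees, the weights and $F$. Let $L_\varphi(Y)$ be the set of labellings.

A labelled real cover splits into independent parts, one for each $\iota$-orbit of inner vertices, and so do its isomorphisms. For $v=\iota v$ the part is a cover counted by $H^\R(\varphi,v)$. For $v\ne\iota v$, the map $\iota$ identifies $Y_{\iota v}$ with a copy of $Y_v$ mapped to $S$ by $\iota f$. So this part is the same as the single marked cover $Y_v$, counted by $H^\C(\varphi,v)$. Hence the weighted number of labelled real covers is $H(\varphi)$, and \eqref{eq-orbit} gives
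\begin{equation}\label{eq-tropside}
 H^\trop_g(D,\mu)=\sum_\varphi\sum_Y\frac{\lambda(\varphi)}{|\Aut(\varphi)|}\cdot\frac{|L_\varphi(Y)|}{|\Aut(Y)|}.
\end{equation}

\smallskip
\emph{Step 3: The double count.}
It remains to show, for fixed $Y$ and $\varphi$, that
\begin{equation}\label{eq-key}
 |\Aut(\varphi)|\cdot|G_\varphi(Y)|=\lambda(\varphi)\cdot|L_\varphi(Y)|.
\end{equation}
Call a gluing $\sigma$ and a labelling \emph{compatible} if $\sigma(Y_h)=Y_{h^*}$ for every inner edge $\{h,h^*\}$ of $C$. We claim that both sides count the compatible pairs.

Fix the gluing. A compatible labelling is, by definition, an isomorphism $\varphi\to\Trop(Y,\sigma)$. There are $|\Aut(\varphi)|$ of these if $\sigma\in G_\varphi(Y)$, and none otherwise. This gives the left side.

Now fix the labelling. For an inner edge $e=\{h,h^*\}$ of weight $\omega$, the circles $Y_h$ and $Y_{h^*}$ are connected covers of $\DDD_{\varphi(e)}$ of degree $\omega$. So there are $\omega$ isomorphisms $\sigma_h:Y_h\to Y_{h^*}$ of covers, one for each possible image of a given point $y\in Y_h$. A compatible gluing is a family of such isomorphisms with
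\[
 \sigma_{h^*}=\sigma_h^{-1},\qquad \sigma_{\iota h}=\iota\sigma_h\iota.
\]
These conditions do not link different $\iota$-orbits of edges. For the orbit of $e$ they have $a(e)$ solutions:
\begin{itemize}
\item If $\iota e\ne e$, then $\sigma_h$ is arbitrary and determines the other three maps. There are $\omega$ choices.
\item If $e$ is fixed, take $y$ to be a fixed point. The isomorphisms $\sigma_h$ and $\iota\sigma_h\iota$ are equal exactly when they agree at $y$, that is, when $\sigma_h(y)$ is fixed. By \eqref{eq-parity} there is one choice for odd $\omega$. For even $\omega$ there are two, since $F(Y_h)=F(e)=F(Y_{h^*})$.
\item If $e$ is reversed, the conditions say that the lift $\iota\sigma_h:Y_h\to Y_h$ of $\iota|_{\DDD_{\varphi(e)}}$ is an involution. Here $\iota$ exchanges the two sides of $\DDD_{\varphi(e)}$, so it preserves the orientation of this circle. In suitable coordinates it is $t\mapsto\varepsilon t$ with $\varepsilon=\pm1$, and $t=z^\omega$. The lifts are $z\mapsto\zeta z$ with $\zeta^\omega=\varepsilon$, and we need $\zeta=\pm1$. There is one choice for odd $\omega$, and there are $1+\varepsilon$ for even $\omega$.
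\end{itemize}
So each labelling is compatible with $\lambda(\varphi)$ gluings. This gives the right side of \eqref{eq-key}, and the sums \eqref{eq-realside} and \eqref{eq-tropside} agree term by term.
\end{proof}

\begin{remark}
Summing over $Y$ alone shows that $m(\varphi)$ is the weighted number of real covers with dual graph $\varphi$. The marked version of the theorem, in which the preimages of the $p_i$ and the leaves of $C$ are labelled by the parts of $\mu$, follows as well. Every cover on either side has the same number of such markings, so by \eqref{eq-orbit} both sides are multiplied by this number.
\end{remark}

\section{Covers of $\PP^1$ with two branch points}\label{sec-examples}

Let $D$ have two trivalent vertices of genus $0$, joined by one inner edge. We take $\DDD=\C\PP^1$ with coordinate $t$, cut along $|t|=1$. The set $\PPP$ consists of $0$, $\infty$ and one more point on each side of the cut. We set $g=0$ and prescribe the profile $(d)$ over $0$ and $\infty$, and $(1,\dots,1)$ over the other two points. If we forget the involution, the only cover is $t=z^d$.

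\begin{example}\label{ex-fixed}
Let $\iota(t)=\bar t$ and $\PPP=\{0,\frac12,2,\infty\}$, so that the inner edge is fixed. For even $d$, there are four real covers $Y$ of $S$ with these profiles, distinguished by the values of $F$ on the two sides of the cut. Each has four automorphisms. If the two values differ, $Y$ has neither gluings nor labellings. If they agree, it has two gluings. By \eqref{eq-realside}, the Hurwitz number is $\frac24+\frac24=1$.

For $d=3$ there is one real cover $\Phi$ of $\DDD$, and it has no non-trivial real automorphism. Its dual graph $\varphi$ has four automorphisms, since at each vertex we can exchange two conjugate ends of weight $1$. So the map $\Aut(\Phi)\to\Aut(\varphi)$ need not be surjective, although this is asserted at the end of the proof in the arXiv version of \cite{MR15}. Our argument does not use this map. The cut cover has one gluing and four labellings, and \eqref{eq-key} reads $4\cdot1=1\cdot4$.
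\end{example}

\begin{example}\label{ex-reversed}
Let $\iota(t)=\varepsilon/\bar t$ with $\varepsilon=\pm1$, and let $\PPP=\{0,\frac12,2\varepsilon,\infty\}$. Now the inner edge is reversed. The involutions lifting $\iota$ are $z\mapsto\zeta/\bar z$ with $\zeta=\pm1$ and $\zeta^d=\varepsilon$. They commute with all $d$ deck transformations. Hence the real Hurwitz number is $1/d$ for odd $d$, and $(1+\varepsilon)/d$ for even $d$.

There is a single real tropical cover $\varphi$. It has one inner edge $e$, of weight $d$, and satisfies $|\Aut(\varphi)|=d!$ and $H(\varphi)=d!/d$. Thus $m(\varphi)=a(e)/d$, in agreement with theorem \ref{thm-main}.

Since $D$ has no fixed vertex or edge, a real structure in the sense of \cite[Definition 3.2]{MR15} does not record $\varepsilon$. For even $d$ the Hurwitz number depends on $\varepsilon$. So a formula which allows reversed edges has to use the involution on the cutting circle, as definition \ref{def-mult} does.
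\end{example}

\end{document}
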